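\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fz}{f^{(0)}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{Heat flux driven by a static gravitational field in a dilute relativistic gas: sharp laws from the linearized Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupling between gravity and the heat flux of a relativistic gas has been studied through formal gradient expansions. Here the steady linear response problem is solved rigorously, at leading order in the Knudsen number $\eps$, for a gas between two walls of arbitrary shape in an arbitrary static spacetime, with the Boltzmann collision integral. The thermal conductance divided by $\eps$ converges to the minimum of the conduction functional over temperature profiles that are constant on equipotential surfaces. When this minimum is finite, the first order distribution function and the Tolman--Eckart heat flux are obtained as strong limits. The conductance exceeds the one given by the covariant heat equation, unless the isotherms of that equation are equipotentials. If a regular equipotential surface joins the two walls, the conductance is of order $\sqrt\eps$ instead of $\eps$, and its coefficient is found exactly. The gravitational contribution then dominates the heat transfer.
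\end{abstract}

\section{Introduction}

How much heat flows through a dilute gas because of a gravitational field is a question that goes back to Tolman, who found that equilibrium requires a uniform redshifted temperature \cite{Tolman}. The corresponding constitutive equation is Eckart's \cite{Eckart}. Kinetic derivations of its field term were given for linearized gravity \cite{SGB} and for a Schwarzschild metric \cite{Kremer}. In 2016, Brun-Battistini, Sandoval-Villalbazo and Garcia-Perciante \cite{BSG} argued that the field drives a heat flux. They used a relaxation model, a weak Schwarzschild field and the first order Chapman--Enskog approximation.

Later work has removed several of these restrictions at the formal level. Cui, Hao and Zhao \cite{CHZ} treated stationary spacetimes to second order in the relaxation time, and derived a covariant heat equation by assuming that there is no particle flow. Garc\'ia-Perciante, M\'endez and Sarbach \cite{GMS} obtained the general first order constitutive equations on a curved background with the full collision operator. These are local relations, obtained without an estimate of the remainder. On the rigorous side, steady solutions in a slab \cite{JY} and the incompressible Navier--Stokes limit \cite{LZ} are known in flat spacetime. In the Newtonian theory there are results for non-isothermal walls without gravity \cite{EGKM}, and for a gravitational force that vanishes with the Knudsen number \cite{EML}.

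In the present paper the field is static and of any strength, no symmetry is assumed, and no expansion of the distribution function is postulated. We study the conductance $G_\eps$ between two walls, as defined by the linearized Boltzmann equation at Knudsen number $\eps$, and prove that
\[
\lim_{\eps\to0}\frac{G_\eps}{\eps}=G_c\in[G_F,\infty],
\qquad
\lim_{\eps\to0}\frac{G_\eps}{\sqrt\eps}=G_*\in[0,\infty).
\]
Here $\eps G_F$ is the prediction of the covariant heat equation, $G_c$ is given by Eq.~(\ref{Gc}), and $G_*$ by Eq.~(\ref{Gstar}). We determine exactly when $G_c>G_F$ and when $G_*>0$. In the latter case the heat equation underestimates the heat transfer by a factor that diverges as $\eps^{-1/2}$. To our knowledge these two laws have not been derived from a kinetic equation before, even for Newtonian gravity.

Several ingredients have earlier sources. Variational principles based on parity go back to Vladimirov and Cercignani \cite{var}. Lucas and Hartnoll used related bounds for electron fluids in inhomogeneous potentials \cite{Lucas}. The boundary layer profile in our trial functions is that of Prandtl's slope wind, and the way such layers set the interior temperature of a stratified liquid was analyzed formally by Barcilon and Pedlosky and by Walin \cite{strat}. A strongly stratified limit of the Navier--Stokes--Fourier system between parallel plates is proved in Ref.~\cite{BBFOT}. Our existence proof adapts the test function method of Ref.~\cite{EGKM}.

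Section 2 sets up the kinetic problem. In Section 3 the field is shown to enter as a constraint in two complementary bounds. The heat flux is calculated in Section 4, and Section 5 contains final remarks. The longer calculations are in the Appendix.

\section{Basic formalism: a gas in a static field}

\subsection{The metric and the equilibrium state}

The speed of light and the constants of Boltzmann and Newton are set to one. The prescribed metric is
\begin{equation}
ds^2=\gamma_{ij}(x)\,dx^idx^j-N(x)^2dt^2 .
\end{equation}
The gas fills a compact, connected, simply connected three-dimensional region $\Omega$, on which $\gamma$ and $N>0$ are smooth. Its smooth boundary $\Gamma$ consists of two disjoint closed walls $\Gamma_0$ and $\Gamma_1$, as for a body inside a cavity. The unit normal pointing out of the gas is $\nu$. Spatial derivatives and integrals refer to $\gamma$, and $\nabla_\Gamma$ is the gradient along the walls.

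A molecule of mass $m>0$ and momentum $p$ has local energy $e=\sqrt{m^2+|p|^2}$, velocity $v=p/e$ and conserved energy $E=Ne$. Geodesic motion is generated by
\begin{equation}
X=\frac{\partial E}{\partial p_i}\frac{\partial}{\partial x^i}-\frac{\partial E}{\partial x^i}\frac{\partial}{\partial p_i},
\end{equation}
which preserves $E$ and the measure $dV\,d^3p$. For a function $a(x)$ and a vector field $w(x)$,
\begin{equation}
Xa=Nv\cdot\nabla a,\qquad X(w\cdot p)=Nv^ip^j\nabla_iw_j-e\,w\cdot\nabla N .\label{Xrules}
\end{equation}

The reference state is the J\"uttner function $\fz=\mathrm{const}\cdot\exp(-\beta E)$, whose temperature $T=1/(\beta N)$ obeys Tolman's law. We write $\langle F\rangle=\int F\fz d^3p$ and $n=\langle1\rangle$. With $z=T/m$ and $\mathcal G=K_3(1/z)/K_2(1/z)$, the enthalpy per particle is $h=m\mathcal G$, and
\begin{equation}
\langle v_ip_j\rangle=nT\gamma_{ij},\qquad\langle p_ip_j\rangle=nTh\gamma_{ij}.\label{moments}
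\end{equation}

The field will act through the redshifted enthalpy $H=Nh$, which is a function of $N$ alone. The Bessel recurrences give $H=4/\beta+mNK_1/K_2$ and
\begin{equation}
H'=\frac{dH}{dN}=m\left[\frac{\mathcal G^2-1}{z}-4\mathcal G\right]>0 .\label{Hprime}
\end{equation}
To see the sign, note that $K_1/K_2=\langle m/e\rangle/n$. Its derivative with respect to $N$ is $-\beta$ times the covariance of $m/e$ and $e$, and this covariance is negative.

\subsection{Boltzmann's equation and the wall conditions}

Each wall is in equilibrium with itself, with $1/(NT)$ equal to $\beta$ on $\Gamma_0$ and to $\beta-\Delta\beta$ on $\Gamma_1$. Let $\theta_w$ be $0$ on $\Gamma_0$ and $1$ on $\Gamma_1$. For $f=\fz(1+\Delta\beta\,\phi)$, the steady Boltzmann equation to first order in $\Delta\beta$ is
\begin{equation}
X\phi+\eps^{-1}\cL\phi=0,\qquad
\cL\phi=N\int v_{\rm M}\,\sigma\,\fz_*(\phi+\phi_*-\phi'-\phi'_*)\,do\,d^3p_* .\label{BE}
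\end{equation}
Here $v_{\rm M}\le2$ is the M{\o}ller velocity and $do$ is the element of solid angle. The cross section $\sigma$ is assumed to lie between two positive constants, as it does for hard spheres of constant cross section.

Let $\Pi$ be the orthogonal projection, in $L^2(\fz d^3p)$, onto the span of $1$, $e$ and $p$, and let $F^\perp=F-\Pi F$. Only the following properties of $\cL$ are used; they are checked in Appendix A.
\begin{itemize}
\item $\cL$ is self-adjoint and commutes with rotations and reflections of $p$.
\item $C^{-1}(1-\Pi)\le\cL\le C(1-\Pi)$ uniformly on $\Omega$.
\item $(\fz)^{1/2}\cL(\fz)^{-1/2}$ is a smooth function of $N$ in operator norm.
\end{itemize}
The linearized Anderson--Witting model, $\cL=N(1-\Pi)/\tau_c$, has them too.

The functions
\[
A_i=N(E-H)v_i,\qquad B_{ij}=T^{-1}\left(v_ip_j-\tfrac13\gamma_{ij}\,v\cdot p\right)
\]
are annihilated by $\Pi$, by symmetry and Eq.~(\ref{moments}). In an orthonormal frame we define
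\begin{equation}
k=\langle A_1\cL^{-1}A_1\rangle=N\kappa/\beta^2,\qquad
\mu=\langle B_{12}\cL^{-1}B_{12}\rangle=\beta\eta .
\end{equation}
These are smooth positive functions of $N$. The usual thermal conductivity and shear viscosity are $\eps\kappa$ and $\eps\eta$. The particle current and the redshifted heat current carried by $\phi$ are
\begin{equation}
j=N\langle v\phi\rangle,\qquad Q=\langle A\phi\rangle .
\end{equation}
The current of the conserved energy is $Q+Hj$, and the locally measured heat flux is $q=\Delta\beta\,Q/N^2$.

Let $(F,F')=\int_\Omega\langle FF'\rangle dV$, with norm $\|F\|$. On the walls we put $F_\pm(x,p)=F(x,\pm p)$ for $p\cdot\nu>0$, and use the product
\[
[F,F']=\oint_\Gamma\int_{p\cdot\nu>0}FF'\,N(v\cdot\nu)\fz\,d^3p\,dA,
\]
with norm $|F|_b$. Let $\mathcal W$ be the Hilbert space of functions for which $\|F\|$, $\|XF\|$ and $|F_\pm|_b$ are finite. Two standard facts of transport theory, obtained by integrating along trajectories, will be used \cite{transport}. First, Green's formula holds in $\mathcal W$:
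\begin{equation}
(XF,F')+(F,XF')=[F_+,F'_+]-[F_-,F'_-].\label{Green}
\end{equation}
Second, for $\alpha>0$ there is a unique $F\in\mathcal W$ with any prescribed square integrable values of $(\alpha+X)F$ and $F_-$.

The walls reflect diffusely: they return every molecule with their own J\"uttner distribution. Let $P$ be the projection, orthogonal for $[\cdot,\cdot]$, onto functions independent of $p$, and let $P^\perp=1-P$. The linearized wall condition is
\begin{equation}
\phi_-=P\phi_++s,\qquad s=P^\perp(\theta_wE).\label{BC}
\end{equation}

\begin{lemma}\label{exist}
For every $\eps>0$, Eqs.~(\ref{BE}) and (\ref{BC}) have a solution $\phi\in\mathcal W$. It is unique up to an additive constant.
\end{lemma}

The proof is in Appendix B. The constant only changes the total number of particles. The energy given to the gas by $\Gamma_1$ per unit time $t$ is $G_\eps\Delta\beta$, where the conductance is
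\begin{equation}
G_\eps=-\oint_{\Gamma_1}Q\cdot\nu\,dA=-[s,\phi_+-\phi_-].\label{Gdef}
\end{equation}

\section{The field as a constraint on the distribution function}

Split $\phi=\phi_e+\phi_o$ into its even and odd parts in $p$. Since $X$ reverses parity and $\cL$ preserves it, the problem becomes
\begin{equation}
\eps X\phi_e=-\cL\phi_o,\qquad\eps X\phi_o=-\cL\phi_e,\qquad
\phi_o=P^\perp\phi_e-s\ \text{ on }\Gamma .\label{parity}
\end{equation}
For an even and an odd function, the right-hand side of Eq.~(\ref{Green}) is $2[F,F']$. Applying this to $\phi_e$ and $\phi_o$ gives
\begin{equation}
G_\eps=-2[s,\phi_o]=\eps^{-1}(\phi,\cL\phi)+2|\phi_o|_b^2 .\label{entropy}
\end{equation}

Now take an even $\psi\in\mathcal W$ with $\Pi X\psi=0$, and an odd $\chi\in\mathcal W$ with $\Pi X\chi=0$ and $P\chi=0$. Define
\begin{align*}
\mathcal E(F)&=\eps(XF,\cL^{-1}XF)+\eps^{-1}(F,\cL F),\\
\mathcal D(\psi)&=\mathcal E(\psi)+2|P^\perp\psi-s|_b^2,\\
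\mathcal T(\chi)&=-4[s,\chi]-\mathcal E(\chi)-2|\chi|_b^2 .
\end{align*}

\begin{lemma}\label{bounds}
For all such $\psi$ and $\chi$, and every $\eps>0$,
\begin{equation}
\mathcal T(\chi)\le G_\eps\le\mathcal D(\psi)-\mathcal E(\psi-\phi_e).\label{two}
\end{equation}
\end{lemma}

\begin{proof}
By Eqs.~(\ref{parity}) and (\ref{entropy}), $\phi_e$ and $\phi_o$ satisfy the constraints, and $\mathcal D(\phi_e)=\mathcal T(\phi_o)=G_\eps$.

For $\psi=\phi_e+\xi$ we have $\Pi X\xi=0$. The term of $\mathcal D$ linear in $\xi$ is therefore
\[
-2(\phi_o,X\xi)-2(X\phi_o,\xi)+4[\phi_o,\xi]=0 .
\]
Hence $\mathcal D(\psi)=G_\eps+\mathcal E(\xi)+2|P^\perp\xi|_b^2$.

For $\chi=\phi_o+\xi$ we also have $P\xi=0$. The linear term of $\mathcal T$ is
\[
-4[s,\xi]+2(\phi_e,X\xi)+2(X\phi_e,\xi)-4[\phi_o,\xi]=4[P^\perp\phi_e-s-\phi_o,\xi]=0,
\]
and its quadratic term is not positive.
\end{proof}

The constraints can be satisfied exactly by functions built from macroscopic fields. Throughout, $\Sigma$ denotes a symmetric trace-free tensor. Given $\delta>0$, there are functions
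\[
\hat A_i=p_i\,\hat a(N,e),\qquad\hat B_{ij}=\left(p_ip_j-\tfrac13|p|^2\gamma_{ij}\right)\hat b(N,e),
\]
smooth and polynomially bounded together with their derivatives, such that
\begin{gather}
\langle p_i\hat A_j\rangle=0,\qquad\langle A_i\hat A_j\rangle=\gamma_{ij},\qquad\langle B\,(\Sigma:\hat B)\rangle=\Sigma,\label{hat1}\\
\langle\hat A_1\cL\hat A_1\rangle\le\frac{1+\delta}{k},\qquad
\langle(\Sigma:\hat B)\,\cL(\Sigma:\hat B)\rangle\le\frac{1+\delta}{2\mu}|\Sigma|^2 .\label{hat2}
\end{gather}
Indeed, by isotropy $\cL^{-1}A/k$ and $\cL^{-1}B/(2\mu)$ have this angular form and satisfy these relations with $\delta=0$. Multiplied by $(\fz)^{1/2}$, they are continuous in $N$ with values in $L^2(d^3p)$. It suffices to approximate their radial factors, uniformly in $N$, by smooth ones of compact support, to subtract from $\hat A$ its component along $p$, and to renormalize.

For fields $\pi$, $\theta$, $\Sigma$, $j$, $Q$ in the Sobolev space $H^1(\Omega)$, put
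\begin{equation}
\psi=\pi+\theta(E-H)+\Sigma:\hat B,\qquad
\chi=\frac{\beta}{n}\left(j+\frac QH\right)\cdot p+Q\cdot\hat A .\label{trial}
\end{equation}
By Eqs.~(\ref{moments}) and (\ref{hat1}), $\chi$ carries the heat current $Q$ and the energy current $Q+Hj$, and hence the particle current $j$. Equation (\ref{Xrules}) and integration by parts give
\begin{gather}
\beta\langle pX\psi\rangle=n(\nabla\pi-\theta\nabla H)+\dv\Sigma,\label{mom}\\
\langle X\chi\rangle=\dv j,\qquad\langle EX\chi\rangle=\dv(Q+Hj).\label{cons}
\end{gather}

\begin{lemma}\label{macro}
For each $\delta>0$ there is a constant $C_\delta$, independent of $\eps$ and of the fields, with the following properties.

(a) If $\theta=\theta_w$ on $\Gamma$ and $n(\nabla\pi-\theta\nabla H)+\dv\Sigma=0$, then
\[
G_\eps\le(1+\delta)\int_\Omega\left(\eps k|\nabla\theta|^2+\frac{|\Sigma|^2}{2\eps\mu}\right)
+C_\delta\left(\eps\|\Sigma\|_{H^1}^2+\|\Sigma\|^2_{L^2(\Gamma)}\right).
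\]

(b) If $j\cdot\nu=0$ on $\Gamma$, $\dv j=0$ and $\dv Q=-j\cdot\nabla H$, then
\begin{align*}
G_\eps\ge{}&-2\oint_{\Gamma_1}Q\cdot\nu-(1+\delta)\int_\Omega\left(\frac{|Q|^2}{\eps k}+2\eps\mu\left|\sym\nabla(j/n)\right|^2\right)\\
&-C_\delta\left(\eps\|Q\|_{H^1}^2+\eps\|j\|_{L^2}^2+\|Q\|^2_{L^2(\Gamma)}+\|j\|^2_{L^2(\Gamma)}\right).
\end{align*}
\end{lemma}

\begin{proof}
By Eqs.~(\ref{mom}) and (\ref{cons}), the functions (\ref{trial}) satisfy $\Pi X\psi=0$ and $\Pi X\chi=0$. The condition $P\chi=0$ is equivalent to $j\cdot\nu=0$. Moreover,
\begin{align*}
X\psi&=A\cdot\nabla\theta+r_e,&\|r_e\|&\le C_\delta\|\Sigma\|_{H^1},\\
X\chi&=B:\nabla(j/n)+r_o,&\|r_o\|&\le C_\delta\left(\|Q\|_{H^1}+\|j\|_{L^2}\right).
\end{align*}
Here $r_e=X(\Sigma:\hat B)-Nv\cdot\dv\Sigma/n$, and the bound on $r_o$ uses $\dv(j/n)=j\cdot\nabla(1/n)$. On the walls, $P^\perp\psi-s=P^\perp(\Sigma:\hat B)$ and $2[s,\chi]=\oint_{\Gamma_1}Q\cdot\nu$. Insert these expressions in Lemma \ref{bounds}, and use Eq.~(\ref{hat2}) and Young's inequality.
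\end{proof}

The vector $\nabla H=H'\nabla N$ appears in both constraints. In (a) it converts a temperature perturbation into a force. In (b) it converts a particle flow into a source of heat.

\section{Heat flux calculation with a general static metric}

\subsection{The heat flux at first order in the Knudsen number}

If the gas is assumed to be at rest, the steady covariant heat equation is $\dv(k\nabla\Theta_F)=0$, with $\Theta_F=\theta_w$ on $\Gamma$. It predicts the conductance $\eps G_F$, where $G_F=\int_\Omega k|\nabla\Theta_F|^2$. The constraint in Lemma \ref{macro}(a) leads instead to
\begin{equation}
G_c=\inf\left\{\int_\Omega k|\nabla\Theta|^2:\ \Theta\in H^1,\ \Theta|_\Gamma=\theta_w,\ \nabla\Theta\times\nabla N=0\right\},\label{Gc}
\end{equation}
with $G_c=\infty$ if no function is admissible. The admissible set is closed and affine, so if $G_c<\infty$ there is a unique minimizer $\Theta_c$. In that case
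\begin{equation}
G_c=G_F+\int_\Omega k|\nabla(\Theta_c-\Theta_F)|^2 .\label{excess}
\end{equation}

\begin{theorem}\label{first}
For every $\eps>0$ one has $G_\eps\le\eps G_c$, and
\[
\lim_{\eps\to0}G_\eps/\eps=G_c .
\]
This limit equals $G_F$ if $\nabla\Theta_F\times\nabla N$ vanishes identically, and is strictly larger otherwise. If $G_c<\infty$, then, strongly in $L^2$,
\begin{equation}
\phi^\perp/\eps\to-\cL^{-1}A\cdot\nabla\Theta_c,\qquad Q/\eps\to-k\nabla\Theta_c .\label{local}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $G_c<\infty$. The field $\Theta_c\nabla H$ has no curl, so it equals $\nabla\pi$ for some $\pi$. For $\psi=\pi+\Theta_c(E-H)$ we have $X\psi=A\cdot\nabla\Theta_c$ and $\mathcal D(\psi)=\eps G_c$. Equations (\ref{parity}) and (\ref{two}) give
\begin{equation}
G_c-G_\eps/\eps\ge(r,\cL r),\qquad r=\phi^\perp/\eps+\cL^{-1}A\cdot\nabla\Theta_c .\label{defect}
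\end{equation}
This proves the upper bound.

For the lower bound, with $G_c$ finite or not, give $H^1_0(\Omega)$ the product $(w,w')_k=\int k\nabla w\cdot\nabla w'$. Let $j$ be smooth, divergence-free and supported away from $\Gamma$. Let $w_j\in H_0^1$ solve $\dv(k\nabla w_j)=j\cdot\nabla H$, and put
\[
Q_j=-k\nabla(\Theta_F+w_j),\qquad I(j)=\int_\Omega\Theta_F\,j\cdot\nabla H .
\]
Since $Q_j+Hj$ has no divergence,
\[
-\oint_{\Gamma_1}Q_j\cdot\nu=-\int_\Omega(Q_j+Hj)\cdot\nabla\Theta_F=G_F+I(j).
\]
Also $\int|Q_j|^2/k=G_F+\|w_j\|_k^2$. Apply Lemma \ref{macro}(b) to $(\eps j,\eps Q_j)$, and let first $\eps$ and then $\delta$ tend to zero. This gives
\[
\liminf_{\eps\to0}G_\eps/\eps\ge G_F+I_*,\qquad I_*=\sup_j\left(2I(j)-\|w_j\|_k^2\right).
\]

It remains to show that $G_c\le G_F+I_*$ when $I_*$ is finite. Rescaling $j$ gives $I(j)^2\le I_*\|w_j\|_k^2$. By the Riesz theorem there is $w\in H_0^1$, with $\|w\|_k^2\le I_*$, such that
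\[
I(j)=(w,w_j)_k=-\int_\Omega w\,j\cdot\nabla H\qquad\text{for all }j .
\]
Thus $(\Theta_F+w)\nabla H$ is orthogonal to every $j$, and so has no curl. Since $H'>0$, the function $\Theta_F+w$ is admissible in Eq.~(\ref{Gc}). Hence $G_c\le G_F+I_*$, and the limit is established.

The comparison with $G_F$ follows from Eq.~(\ref{excess}). Finally, Eq.~(\ref{defect}) now gives $\|r\|\to0$, which implies Eq.~(\ref{local}).
\end{proof}

Define the perturbed temperature $\tilde T$ by $1/(N\tilde T)=\beta-\Delta\beta\,\Theta_c$. To first order in $\Delta\beta$, Eq.~(\ref{local}) reads
\begin{equation}
q=-\eps\kappa\left(\nabla\tilde T+\tilde T\,\nabla\ln N\right)+o(\eps).\label{TE}
\end{equation}
This is the Tolman--Eckart law, including its field term. The field has a second effect, because the profile that enters is $\Theta_c$ rather than $\Theta_F$. Relative to the heat equation, it adds the heat current $-\eps k\nabla(\Theta_c-\Theta_F)$.

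\subsection{The heat flux when equipotentials join the walls}

Let $\mathcal R$ be the set of numbers that are regular values of both $N$ and $N|_\Gamma$. It is open, and by Sard's theorem its complement has measure zero. A \emph{regular equipotential} is a connected component $S$ of $\{N=\lambda\}$ with $\lambda\in\mathcal R$. It is a compact surface that meets the walls transversally, if at all. Define
\begin{equation}
\ell_i(S)=\oint_{S\cap\Gamma_i}\frac{dl}{|\nabla_\Gamma N|^{1/2}},\qquad i=0,1,
\end{equation}
and, on $\Gamma$,
\begin{equation}
\omega=\left(\frac{n^2|\nabla_\Gamma H|^2}{4k\mu}\right)^{1/4}.\label{omega}
\end{equation}
Then $k\omega=\Lambda(N)|\nabla_\Gamma N|^{1/2}$, where
\begin{equation}
\Lambda=\frac{(N\kappa)^{3/4}}{\beta^{7/4}\eta^{1/4}}
\left[\frac{nm}{2}\left(\frac{\mathcal G^2-1}{z}-4\mathcal G\right)\right]^{1/2}.\label{Lambda}
\end{equation}
The following bounds are proved in Appendix C, by using layers of thickness $\sqrt\eps/\omega$ in Lemma \ref{macro}.

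\begin{lemma}\label{layer}
(a) If $\Theta$ is smooth on $\Omega$ and $\nabla\Theta\times\nabla N=0$, then
\[
\limsup_{\eps\to0}G_\eps/\sqrt\eps\le\oint_\Gamma k\omega(\theta_w-\Theta)^2dA .
\]
(b) Let $a$ be a smooth function on $\Gamma$ with support in $N^{-1}(\mathcal R)$. Suppose that $\oint_{\partial S}a|\nabla_\Gamma N|^{-1/2}dl=0$ for every regular equipotential $S$. Then
\[
\liminf_{\eps\to0}G_\eps/\sqrt\eps\ge\oint_\Gamma k\omega(2\theta_wa-a^2)\,dA .
\]
\end{lemma}

\begin{theorem}\label{half}
The limit $G_*=\lim_{\eps\to0}G_\eps/\sqrt\eps$ exists, is finite, and equals
\begin{equation}
G_*=\int_{\mathcal R}\Lambda(\lambda)\sum_{S\subset\{N=\lambda\}}\frac{\ell_0(S)\,\ell_1(S)}{\ell_0(S)+\ell_1(S)}\;d\lambda ,\label{Gstar}
\end{equation}
where the sum runs over the regular equipotentials that meet $\Gamma$. In particular, $G_*>0$ if and only if some regular equipotential meets both walls.
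\end{theorem}

\begin{proof}
By Ehresmann's theorem, over each interval of $\mathcal R$ the level sets form finitely many smooth families of connected surfaces. Put $\Theta_*=\ell_1/(\ell_0+\ell_1)$ on each $S$ that meets $\Gamma$, and $\Theta_*=0$ on the others. This function is smooth on $N^{-1}(\mathcal R)$ and lies between $0$ and $1$.

For $\rho\in C_c^\infty(\mathcal R)$ with $0\le\rho\le1$, the functions
\[
\Theta=\rho(N)\Theta_*,\qquad a=\rho(N)(\theta_w-\Theta_*)
\]
satisfy the hypotheses of Lemma \ref{layer}. Let $\rho$ increase to $1$ on $\mathcal R$. The finite measure $k\omega\,dA$ vanishes where $\nabla_\Gamma N=0$. Elsewhere, by the coarea formula, it equals $\Lambda(\lambda)|\nabla_\Gamma N|^{-1/2}dl\,d\lambda$. It therefore gives no weight to the levels outside $\mathcal R$.

By dominated convergence both bounds tend to integrals against $\Lambda\,d\lambda$. A surface $S$ contributes to the upper bound
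\[
\ell_1(1-\Theta_*)^2+\ell_0\Theta_*^2=\frac{\ell_0\ell_1}{\ell_0+\ell_1}.
\]
It contributes $2\ell_1(1-\Theta_*)-\ell_0\ell_1/(\ell_0+\ell_1)$ to the lower bound, which is the same number. This proves Eq.~(\ref{Gstar}). If one regular equipotential meets both walls, so do the nearby members of its family, and the last assertion follows.
\end{proof}

The trial states in Appendix C display the mechanism. Gas rises along the warmer wall, sinks along the colder one, and crosses between them on equipotentials. On each equipotential the two wall layers act as thermal resistances in series.

\subsection{The Schwarzschild metric}

Let $N^2=1-2M/r$. Take for the inner wall $\Gamma_1$ and the outer wall $\Gamma_0$ any two smooth nested topological spheres that surround the central mass and lie in $r>2M$. Put $r_1=\max_{\Gamma_1}r$ and $r_0=\min_{\Gamma_0}r$.

Suppose first that $r_1<r_0$. A function admissible in Eq.~(\ref{Gc}) is constant on almost every equipotential, and takes the wall value on those that meet a wall. Hence it is $1$ for $r\le r_1$, it is $0$ for $r\ge r_0$, and it depends only on $r$ in between. Minimizing $\int4\pi r^2Nk\,\Theta'(r)^2dr$ gives
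\begin{equation}
G_\eps\sim\frac{4\pi\eps}{\beta^2}\left[\int_{r_1}^{r_0}\frac{dr}{r(r-2M)\kappa}\right]^{-1}.\label{S1}
\end{equation}
The shapes of the walls enter only through $r_1$ and $r_0$. The gas outside this range of radii behaves as a perfect conductor.

Suppose now that $r_1>r_0$. Every sphere of radius between $r_0$ and $r_1$ contains points inside $\Gamma_1$ and points outside $\Gamma_0$. For almost every such radius it therefore contains a regular equipotential that joins the walls. Let $\alpha_w$ be the angle between $\nu$ and the radial direction, so that $|\nabla_\Gamma N|=Mr^{-2}\sin\alpha_w$. With $L_i=\oint_{S\cap\Gamma_i}(\sin\alpha_w)^{-1/2}dl$, Theorem \ref{half} gives
\begin{equation}
G_\eps\sim\sqrt{\eps M}\int_{r_0}^{r_1}\frac{\Lambda}{rN}\sum_S\frac{L_0L_1}{L_0+L_1}\,dr .\label{S2}
\end{equation}

\section{Final remarks}

The gravitational contribution to steady heat transfer, sought in Ref.~\cite{BSG} for a weak field, has been determined at leading order for a general static field. In the regime of Eq.~(\ref{TE}), the only explicit field term in the local law is Tolman's. The field also forces the redshifted temperature to be constant on equipotentials, which raises the conductance by the amount in Eq.~(\ref{excess}). When equipotentials join the walls, the conductance scales as $\sqrt\eps$ and depends on the viscosity as well as on the conductivity.

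This second effect is a form of buoyancy, and it survives in the non-relativistic regime, since $H'\to m$ as $z\to0$. In the ultrarelativistic regime $H'\sim m/z$, so the coupling weakens.

The results concern linear response on a fixed metric: the limit $\Delta\beta\to0$ is taken before $\eps\to0$. Nothing is claimed for a finite temperature difference, or for collision operators that are unbounded or lack a spectral gap. In borderline geometries with $G_c=\infty$ and $G_*=0$, the theorems place $G_\eps$ strictly between the orders $\eps$ and $\sqrt\eps$, but do not give its rate. These cases, and rotating spacetimes, remain to be studied.

\section*{Appendix}

\subsection*{A. The collision operator and an elliptic problem}

The quadratic form of the collision operator is
\[
\langle F\cL F\rangle=\frac N4\int v_{\rm M}\sigma\fz\fz_*(F+F_*-F'-F'_*)^2\,do\,d^3p_*\,d^3p .
\]
It is bounded because $v_{\rm M}\sigma$ is bounded, and it vanishes exactly on the collision invariants. For constant $\sigma$, the operator is the collision frequency minus a compact operator \cite{DE}. That frequency is continuous, positive, and has a positive limit as $|p|\to\infty$. Hence there is a spectral gap. Comparison of the quadratic forms extends the gap to any $\sigma$ bounded below.

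After conjugation by $(\fz)^{1/2}$, each of the four terms in Eq.~(\ref{BE}) contains a factor $\exp[-\beta N(e_a+e_b)/2]$, where $e_a$ and $e_b$ are among the four energies of the collision. Each $N$-derivative of this factor is dominated by a constant times the same factor at a smaller $N$. Each of the four terms is separately a bounded operator, by the Cauchy--Schwarz inequality and the symmetries of the collision measure. This proves smoothness in norm. The conjugate of $\cL+\Pi$ is then a smooth invertible family on a compact range of $N$. Thus the gap is uniform, and $k$ and $\mu$ are smooth.

We also need the following fact. For every vector field $R\in L^2(\Omega)$ there is a symmetric trace-free $\Sigma$ with
\begin{equation}
\dv\Sigma=R,\qquad\|\Sigma\|_{H^1}\le C\|R\|_{L^2},\qquad\|\Sigma\|_{L^2}\le C\|R\|_{H^{-1}} .\label{Lame}
\end{equation}
Seek $\Sigma$ as the trace-free part of $\sym\nabla w$, with $w=0$ on $\Gamma$. Integration by parts gives
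\[
2\int|\Sigma|^2=\int\left(|\nabla w|^2+\tfrac13(\dv w)^2-\mathrm{Ric}(w,w)\right),
\]
so this is a self-adjoint, strongly elliptic Dirichlet problem. Its kernel consists of conformal Killing fields that vanish on $\Gamma$. The conformal Killing equation forces the first and second derivatives of such a field to vanish on $\Gamma$ as well, so the field is zero. The Fredholm alternative and elliptic regularity give Eq.~(\ref{Lame}).

\subsection*{B. Proof of Lemma \ref{exist}}

We first show that for each $F\in\mathcal W$ there is a constant $\bar a$ such that
\begin{equation}
\|F-\bar a\|_{\mathcal W}\le C\,\mathcal N(F),\qquad
\mathcal N(F)=\|XF\|+\|F^\perp\|+|F_o|_b+|P^\perp F_e|_b .\label{Poincare}
\end{equation}
Write $\Pi F=a_0+a_1E+\beta U\cdot p$. After subtracting a constant we may assume that $\int_\Omega a_0=0$.

Take $\Sigma$ from Eq.~(\ref{Lame}) with $R=U$, and put $\xi=\Sigma:\hat B$, with $\delta=1$. By Eqs.~(\ref{mom}) and (\ref{Green}),
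\[
\|U\|_{L^2}^2=(\Pi F_o,X\xi)=2[F_o,\xi]-(XF_o,\xi)-(F_o^\perp,X\xi)\le C\mathcal N\|U\|_{L^2}.
\]
Next, a Neumann problem and a Dirichlet problem for the Laplacian provide $j$ and $Q$ with $\dv j=a_0$, $j\cdot\nu=0$ and $\dv(Q+Hj)=a_1$. Their $H^1$ norms are at most $C(\|a_0\|_{L^2}+\|a_1\|_{L^2})$. For the corresponding $\chi$ in Eq.~(\ref{trial}) we have $P\chi=0$, and Eq.~(\ref{cons}) gives
\[
\|a_0\|_{L^2}^2+\|a_1\|_{L^2}^2=2[P^\perp F_e,\chi]-(XF_e,\chi)-(F_e^\perp,X\chi).
\]
It follows that $\|F\|\le C\mathcal N$.

To bound the traces, extend $\nu$ smoothly to $\Omega$. Both $v\cdot\nu$ and $X(v\cdot\nu)$ are bounded. Equation (\ref{Green}) with $F'=(v\cdot\nu)F$ then gives $[F_+,(v\cdot\nu)F_+]\le C\mathcal N^2$. Now $F_+=PF_e+P^\perp F_e+F_o$, and $PF_e$ does not depend on $p$. Hence $|PF_e|_b\le C\mathcal N$, which completes the proof of Eq.~(\ref{Poincare}).

For existence, fix $\eps$ and consider, for $0<\alpha<1$,
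\begin{equation}
(\alpha+X+\eps^{-1}\cL)F=0,\qquad F_-=(1-\alpha)PF_++s .\label{reg}
\end{equation}
Let $b=\|\cL\|/\eps$. Map $F$ to the solution $\tilde F$ of
\[
(\alpha+b+X)\tilde F=(b-\eps^{-1}\cL)F,\qquad\tilde F_-=(1-\alpha)PF_++s .
\]
For the difference of two inputs and the difference of their images, Green's formula gives
\[
(2\alpha+b)\|\tilde F\|^2+|\tilde F_+|_b^2\le b\|F\|^2+(1-\alpha)^2|F_+|_b^2 .
\]
The map is thus a contraction on pairs $(F,F_+)$, and Eq.~(\ref{reg}) has a solution in $\mathcal W$.

Testing Eq.~(\ref{reg}) with $F$ and with $1$ yields
\begin{gather*}
2\alpha\|F\|^2+2\eps^{-1}(F,\cL F)+|P^\perp F_+|_b^2+\alpha|PF_+|_b^2\le|s|_b^2,\\
(F,1)+[F_+,1]=0 .
\end{gather*}
The first relation and Eq.~(\ref{reg}) bound $\mathcal N(F)$ uniformly in $\alpha$. The second then bounds the constant $\bar a$ in Eq.~(\ref{Poincare}). A weak limit in $\mathcal W$ as $\alpha\to0$ solves Eqs.~(\ref{BE}) and (\ref{BC}).

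The difference of two solutions satisfies Eqs.~(\ref{parity}) and (\ref{entropy}) with $s=0$. It has $\mathcal N=0$, and so it is constant. \qed

\subsection*{C. Proof of Lemma \ref{layer}}

Near the walls we use coordinates $(x',y)$, where $x'\in\Gamma$ and $y<y_0$ is the distance to $\Gamma$. Then $dV=\mathcal J\,dA\,dy$, with $\mathcal J=1$ at $y=0$. Let $Y=y/\sqrt\eps$, and let $\zeta(y)$ be a smooth cutoff equal to $1$ near $0$ and to $0$ near $y_0$.

We write $O_L(\eps^d)$ for a term supported in this collar and bounded by $C\eps^d\exp(-Y/C)$. Its norm in $L^2(\Omega)$ is $O(\eps^{d+1/4})$. Replacing a smooth coefficient of such a term by its wall value produces an error $O_L(\eps^{d+1/2})$. We shall use
\begin{equation}
\int_0^\infty\exp(-2u)(\cos u\pm\sin u)^2du=\frac12\pm\frac14 .\label{ints}
\end{equation}

\medskip\noindent\emph{Upper bound.}
Choose $\pi_0$ with $\nabla\pi_0=\Theta\nabla H$, and put $a=\theta_w-\Theta$ on $\Gamma$. Since $\omega$ is continuous, there is a smooth positive function $\tilde\omega$ with $\omega\le\tilde\omega\le\omega+\delta$. Define
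\[
Z=\frac{a}{2\tilde\omega}\exp(-\tilde\omega Y)(\sin\tilde\omega Y-\cos\tilde\omega Y),\qquad
\vartheta=\partial_YZ=a\exp(-\tilde\omega Y)\cos\tilde\omega Y .
\]
With $\nabla_\parallel H=\nabla H-(\partial_yH)\nabla y$, set
\begin{gather*}
\theta=\Theta+\zeta\vartheta,\qquad\pi=\pi_0+\sqrt\eps\,\zeta Z\,\partial_yH,\\
\Sigma_1=\sqrt\eps\,\zeta Zn\left(\nabla_\parallel H\otimes\nabla y+\nabla y\otimes\nabla_\parallel H\right).
\end{gather*}
Then $\theta=\theta_w$ on $\Gamma$, and $\Sigma_1$ is trace-free. The terms of order one cancel in
\[
R=n(\nabla\pi-\theta\nabla H)+\dv\Sigma_1 ,
\]
so that $R=O_L(\sqrt\eps)$ and $\|R\|_{L^2}=O(\eps^{3/4})$. Hardy's inequality gives $\|R\|_{H^{-1}}\le C\|yR\|_{L^2}=O(\eps^{5/4})$.

By Eq.~(\ref{Lame}) there is $\Sigma_2$ with $\dv\Sigma_2=-R$, whose norm is $O(\eps^{3/4})$ in $H^1$ and $O(\eps^{5/4})$ in $L^2$. The tensor $\Sigma=\Sigma_1+\Sigma_2$ satisfies the constraint in Lemma \ref{macro}(a) exactly, and the term multiplying $C_\delta$ is $O(\eps)$. By Eqs.~(\ref{omega}) and (\ref{ints}), the main integral is, up to $O(\eps)$,
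\[
\sqrt\eps\oint_\Gamma\int_0^\infty k\left[(\partial_Y\vartheta)^2+4\omega^4Z^2\right]dY\,dA
=\sqrt\eps\oint_\Gamma ka^2\left(\frac{3\tilde\omega}{4}+\frac{\omega^4}{4\tilde\omega^3}\right)dA .
\]
The last bracket is at most $\omega+\delta$. Letting first $\eps$ and then $\delta$ tend to zero proves (a).

\medskip\noindent\emph{Lower bound.}
On the support of $a$, the function $\omega$ is smooth and positive. Define
\[
\Psi=k\omega a\,\frac{\nabla_\Gamma H}{|\nabla_\Gamma H|^2},\qquad F=\exp(-\omega Y)(\cos\omega Y+\sin\omega Y),
\]
with $\Psi$ and $F\Psi$ extended by zero. Let $j_1$ have the tangential and normal coordinate components
\[
j_1^\parallel=-\sqrt\eps\,\mathcal J^{-1}\partial_y(\zeta F)\,\Psi,\qquad
j_1^y=\sqrt\eps\,\mathcal J^{-1}\dv_\Gamma(\zeta F\Psi).
\]
Then $\dv j_1=0$ exactly. On the walls $F=1$ and $\partial_YF=0$, so there $j_1^\parallel=0$ and $j_1\cdot\nu=-\sqrt\eps\dv_\Gamma\Psi$.

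We close this flow with a smooth field $u$, independent of $\eps$, such that
\begin{equation}
\dv u=0,\qquad u\cdot\nabla N=0,\qquad u\cdot\nu=\dv_\Gamma\Psi\ \text{ on }\Gamma .\label{return}
\end{equation}
On each regular equipotential $S$, with outward conormal $\nu_S$, put $u=|\nabla N|\nabla_SU$. By the coarea formula $\dv u=|\nabla N|\Delta_SU$. Also $\nu_S\cdot\nu=|\nabla_\Gamma N|/|\nabla N|$. Thus Eq.~(\ref{return}) reduces to the Neumann problem
\[
\Delta_SU=0,\qquad\frac{\partial U}{\partial\nu_S}=\frac{\dv_\Gamma\Psi}{|\nabla_\Gamma N|}.
\]
Its solvability condition holds. Indeed, along a smooth family $S_\lambda$, the divergence theorem on $\Gamma$ and the hypothesis on $a$ give
\begin{align*}
\oint_{\partial S_\lambda}\frac{\dv_\Gamma\Psi}{|\nabla_\Gamma N|}\,dl
&=\frac{d}{d\lambda}\oint_{\partial S_\lambda}\frac{\Psi\cdot\nabla_\Gamma N}{|\nabla_\Gamma N|}\,dl\\
&=\frac{d}{d\lambda}\left[\frac{\Lambda}{H'}\oint_{\partial S_\lambda}\frac{a\,dl}{|\nabla_\Gamma N|^{1/2}}\right]=0 .
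\end{align*}
The solution of mean zero depends smoothly on $\lambda$, and it vanishes for $\lambda$ outside a compact subset of $\mathcal R$. Hence $u$ extends by zero to a smooth field on $\Omega$.

Now set
\[
j=j_1+\sqrt\eps\,u,\qquad
Q=\frac{\nabla y}{\mathcal J}\int_y^{y_0}\mathcal J\,j_1\cdot\nabla H\,dy',
\]
with $Q=0$ outside the collar. The constraints in Lemma \ref{macro}(b) hold exactly, and
\begin{gather*}
Q=\sqrt\eps\,k\omega a\,\zeta F\,\nabla y+O_L(\eps),\qquad\nabla Q=O_L(1),\\
\nabla(j/n)=-\frac{\zeta\,\partial_Y^2F}{n\sqrt\eps}\,\nabla y\otimes\Psi+O_L(1)+O(\sqrt\eps).
\end{gather*}
Both $j$ and $Q$ are $O(\sqrt\eps)$ on $\Gamma$, so the term multiplying $C_\delta$ is $O(\eps)$. By Eq.~(\ref{ints}), $\int_0^\infty F^2dY=3/(4\omega)$ and $\int_0^\infty(\partial_Y^2F)^2dY=\omega^3$. By Eq.~(\ref{omega}), $\mu\omega^3|\Psi|^2/n^2=k\omega a^2/4$. Therefore, up to $O(\eps)$,
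\begin{align*}
-2\oint_{\Gamma_1}Q\cdot\nu&=2\sqrt\eps\oint_\Gamma k\omega\,\theta_wa,\\
\int_\Omega\frac{|Q|^2}{\eps k}&=\frac34\sqrt\eps\oint_\Gamma k\omega a^2,\\
\int_\Omega2\eps\mu|\sym\nabla(j/n)|^2&=\frac14\sqrt\eps\oint_\Gamma k\omega a^2 .
\end{align*}
Inserting these in Lemma \ref{macro}(b), and letting first $\eps$ and then $\delta$ tend to zero, proves (b). \qed

\end{document}
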